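# O(d,d) TWISTS THAT PRESERVE THE MAXIMAL SYMMETRY OF THE METRIC

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which O(d,d) transformations take a solution of the low energy string equations with maximally symmetric metric into another such solution. In three and four dimensions the answer is complete, with no assumption on the dilaton or the antisymmetric tensor. In every dimension it is complete for solutions that have no torsion or that depend on one non-null coordinate. In all these cases a twist either destroys maximal symmetry or returns the original solution, apart from one explicit family of waves. In that family it can relate inequivalent solutions whose metrics are both flat.

&nbsp;

If a solution of the low energy string equations is independent of $d$ coordinates, the group O(d,d) acts on it and generates further solutions [1]. This action includes the O(d)⊗O(d) twists [2] and abelian duality [3]. We call any such transformation a twist.

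Gangopadhyay and Sengupta [4] asked whether a twist can preserve maximal symmetry of the metric (see [5] for a version with torsion in the connection). They applied a one-parameter twist to two three-dimensional backgrounds, flat space and an approximate solution with torsion, and found the symmetry lost in both. Much is known about other particular cases. The twists of $S^3$ and $AdS_3$ are the familiar deformations and duals of WZW models [6,7], and a class of self-dual three-dimensional backgrounds was classified in [8]. Duals of four-dimensional Minkowski space have been computed subalgebra by subalgebra [9]. Idiab and van Tongeren [10] tabulated the enhanced symmetries of its rank two abelian deformations and noted the lack of a general criterion for enhancement.

Here we give exact, necessary and sufficient conditions for maximal symmetry to survive, allowing any commuting symmetries and any element of O(d,d). We show that *for solutions without torsion in any dimension, for solutions depending on one non-null coordinate in any dimension, and for all solutions in three dimensions, a twist that preserves maximal symmetry gives back the original solution, and we list all such twists*. We also show that *in four dimensions there is exactly one further family of maximally symmetric solutions, and a twist can connect inequivalent members of it*. Individual examples covered by [6–10] are not claimed as new.

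We begin with a formula for the scalar curvature after a twist. We then treat $H=0$, where the main result is statement (I). For $H\neq0$ we treat in turn three dimensions (II), solutions depending on one coordinate (III), and four dimensions (IV).

We work locally in $D\ge3$ dimensions, in Euclidean or Lorentzian signature, and put $\eta=\operatorname{sign}\det g$. A solution is called maximally symmetric if

$$R_{\mu\nu\rho\sigma}=K(g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho})\tag{1}$$

with $K$ constant (positive for the sphere). Nothing is required of $H=dB$ or of $\Phi$. Solutions are *equivalent* if they differ by a diffeomorphism, a gauge transformation of $B$ and a constant shift of $\Phi$. The equations of motion, with arbitrary constant $\Lambda$, are

$$R_{\mu\nu}+\nabla_\mu\nabla_\nu\Phi=T_{\mu\nu}\equiv\tfrac14H_{\mu\lambda\rho}H_\nu{}^{\lambda\rho},\tag{2a}$$

$$\nabla^\lambda(e^{-\Phi}H_{\lambda\mu\nu})=0,\tag{2b}$$

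$$R+2\Box\Phi-(\nabla\Phi)^2-\tfrac1{12}H^2=\Lambda.\tag{2c}$$

Note that $T=0$ forces $H=0$. In Euclidean signature one takes the trace. In Lorentzian signature $T(X,X)$ is positive definite in $i_XH$ for every timelike $X$. Eliminating $H^2$ between (2a) and (2c) gives

$$2R+5\Box\Phi-3(\nabla\Phi)^2=3\Lambda.\tag{3}$$

When (1) holds, the Ricci identity reads

$$[\nabla_\lambda,\nabla_\mu]\nabla_\nu\Phi=K(g_{\lambda\nu}\partial_\mu\Phi-g_{\mu\nu}\partial_\lambda\Phi).\tag{4}$$

In particular, $\nabla\nabla\Phi=\psi g$ implies $d\psi=-K\,d\Phi$.

Linear changes of the $d$ cyclic coordinates and constant shifts of $B$ form the stabiliser in O(d,d) of a maximal null subspace. They give equivalent solutions. By the Bruhat decomposition, every element of O(d,d) is a duality along some of the coordinates, preceded and followed by elements of this stabiliser. Up to equivalence, a twist is therefore specified by two data:

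- an abelian algebra $\mathfrak b$ of symmetries, with basis $k_a=\partial/\partial y^a$;
- an invariant gauge for $B$, of which only the additive constants in $B_{ab}$ matter.

(The same description is used for deformations in [11].) Let $x^i$ be the other coordinates, $E=g+B$, $\hat E=(E_{ab})$ and $P=\det\hat E$. Where $P\ne0$, the twisted fields are [3]

$$E'=E_{ij}\,dx^i\otimes dx^j+(\hat E^{-1})^{ab}\,(d\tilde y_a-E_{ia}dx^i)\otimes(d\tilde y_b+E_{bj}dx^j),\tag{5a}$$

$$\Phi'=\Phi-\ln|P|.\tag{5b}$$

We use the following standard properties [3]. The fields (5) solve (2) with the same $\Lambda$ and the same signature. A second duality undoes the first, and a duality may be carried out in stages. Finally, $g'^{ij}=g^{ij}$ and $\det g'=\det g/P^2$.

It follows that $(\nabla f)^2$ and $\Box f-\nabla\Phi\cdot\nabla f$ are unchanged by the twist for any function $f(x^i)$. Subtracting (3) from its twisted version then gives

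$$2(R'-R)P^2=5P\,\Box P-7(\nabla P)^2-P\,\nabla\Phi\cdot\nabla P,\tag{6}$$

where the right side is computed in the *untwisted* metric.

Consider first $H=0$. Equations (1) and (2a) give $\nabla\nabla\Phi=-(D-1)Kg$, so $K\,d\Phi=0$ by (4). If $K\neq0$, then $\Phi$ is constant, which contradicts $\nabla\nabla\Phi\neq0$. The only solutions are therefore

$$g\ \text{flat},\qquad H=0,\qquad\Phi=q\cdot x+\text{const}.\tag{7}$$

Here $\hat E=G+\omega$, where $G_{ab}=k_a\cdot k_b$ and $\omega$ is constant and antisymmetric. By a null rotation with axis $p$ we mean a Lorentz generator $p\wedge n$, with $p$ null and $n$ spacelike and orthogonal to $p$.

**(I)** *In any dimension, the twist of (7) has an Einstein metric if and only if one of the following holds.*

*(a) $\mathfrak b$ consists of translations.*

*(b) $\mathfrak b=\mathfrak t\oplus\mathbb Rk$, where $\mathfrak t$ consists of translations, the Lorentz part of $k$ is a null rotation whose axis $p$ lies in $\mathfrak t$, and $\omega(p,t)=0$ for all $t\in\mathfrak t$.*

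*In both cases the twisted solution is equivalent to (7). In Euclidean signature even $R'$ is non-constant unless (a) holds.*

Since $g'$ and $B'$ do not depend on $\Phi$, we set $q=0$ until the end of the proof. In case (a) the field $E'$ is constant and there is nothing to show.

We first put $\mathfrak b$ in a normal form. The Lorentz parts of the $k_a$ commute, and so do their semisimple and nilpotent parts. The semisimple parts split space orthogonally into their common kernel $V_0$ and two-planes, on which they act as rotations or boosts. A non-zero nilpotent part is a null rotation within $V_0$, and commuting null rotations share their axis.

Choose the origin so that a generic element of $\mathfrak b$ has no translation part along the planes. By commutativity the same is then true of all elements. Thus

$$k_a=\sum_{j\geq1} m_{ja}\,\partial_{\theta_j}+\tilde k_a,\qquad m_j\ne0,\tag{8}$$

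where $\theta_j$ is the angle or rapidity in the $j$-th plane and $\tilde k_a$ acts on $V_0$. If no null rotation occurs, the $\tilde k_a$ are translations. Otherwise $V_0$ has metric $-2du\,dv+dz^2$ and

$$\tilde k_a=\alpha_a\partial_u+(u\,n_a+\tau_a)\cdot\partial_z+(n_a\cdot z+e_a)\partial_v,\tag{9a}$$

$$\alpha_an_b=\alpha_bn_a,\qquad n_a\cdot\tau_b=n_b\cdot\tau_a.\tag{9b}$$

The relations (9b) express commutativity. We say that $\mathfrak b$ is of *type B* if null rotations occur and $\alpha=0$, and of *type A* otherwise.

Put $s_j=(\partial_{\theta_j})^2$. If null rotations occur and $\alpha\ne0$, then (9b) gives $n_a=\alpha_an$ and $n\cdot\tau_a=c\,\alpha_a$, and we may normalise $n^2=1$. In this case we also define $m_0=\alpha$ and $s_0=u^2+2cu-2n\cdot z$. Then in all cases

$$\hat E=E_0+\sum_js_j\,m_jm_j^T,\tag{10}$$

where $E_0$ is constant for type A and polynomial in $u$ for type B. The gradients of the $s_j$ are mutually orthogonal, and

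$$(\nabla s_j)^2=4\epsilon_js_j,\quad\Box s_j=4\epsilon_j\quad(j\ge1),\qquad(\nabla s_0)^2=4,\quad\Box s_0=0.\tag{11}$$

Here $\epsilon_j=1$ for a rotation and $\epsilon_j=-1$ for a boost. For type B the gradient of $u$ is null and orthogonal to every $\nabla s_j$, and $\Box u=0$, so $u$ is only a parameter in (6). The identities below are rational in the $s_j$ and $u$. They therefore hold identically once they hold on an open set.

We now show that *$R'$ is constant only if $P$ is independent of all the $s_j$, and then $R'=0$*. By (10), $P$ is affine in each $s_j$. Suppose that $R'$ is constant and that $P$ depends on some $s_j$. By (6),

$$2R'P^2=5P\,\Box P-7(\nabla P)^2.\tag{12}$$

If $P=s_jC+A$, with $C$ and $A$ independent of $s_j$, the coefficient of $s_j^2$ shows that $C$ also satisfies (12). Take a monomial of highest total degree in $P$ and remove all but one of its variables in this way. We obtain a non-constant solution $C=c+\sum c_js_j$. With $\sigma=\sum_{j\ge1}\epsilon_jc_j$, equation (12) becomes

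$$2R'C^2=20\,\sigma C-28\sum_{j\ge1}\epsilon_jc_j^2s_j-28c_0^2.$$

The quadratic terms give $R'=0$. The linear terms give $\epsilon_jc_j=5\sigma/7$ whenever $j\ge1$ and $c_j\ne0$. If there are $\nu>0$ such indices, summing over them gives $5\nu=7$, which is impossible. So $\nu=0$, and the constant term gives $c_0=0$. This contradicts the choice of $C$ and proves the claim.

Write $\hat E^{-1}=\hat G'+\hat B'$ for the symmetric and antisymmetric parts. Then $\hat G'=\hat E^{-T}G\hat E^{-1}$ and

$$\partial P/\partial s_j=P\;m_j^T\hat G'm_j.\tag{13}$$

This is non-zero if $G$ is positive definite, which proves the Euclidean assertion in (I). It remains to decide, in Lorentzian signature, when $R'_{\mu\nu}=0$.

Take type A, with at least one $s_j$ present, and suppose $R'_{\mu\nu}=0$. Then $P$ and $\Phi'$ are constant, so $T'=0$ and $H'=0$. Since $B'$ is invariant, its contraction with $\partial/\partial\tilde y_a$ is closed. In the gauge $B=\frac12\omega_{ab}dy^a\wedge dy^b$, this contraction is $\hat B'^{ab}d\tilde y_b+\hat G'^{ab}g_{bi}dx^i$. Using $\hat G'G+\hat B'\omega=1$, and writing $\kappa_b$ for the one-form dual to $k_b$, we get

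$$\hat B'=\text{const},\qquad d(\hat G'^{ab}\kappa_b)=0.\tag{14}$$

Put $N=E_0^{-1}$, $\zeta_j=Nm_j\in\mathfrak b$ and $\nu_{ij}=m_i^T\zeta_j$. Constancy of $P$ means $\det(\delta_{ij}+s_i\nu_{ij})=1$. Hence $\nu_{jj}=0$ and $\nu_{ij}\nu_{ji}=0$.

Constancy of $\hat B'$ makes $Nm_jm_j^TN$ symmetric, so $N^Tm_j=\lambda_j\zeta_j$ with $\lambda_j\ne0$. This gives $\nu_{ji}=\lambda_j\nu_{ij}$, and therefore all $\nu_{ij}$ vanish.

Consequently the $\zeta_j$ have no Lorentz part, and their scalar products $\frac12(\nu_{ij}+\nu_{ji})$ are zero. They are thus multiples of a single null translation $p$, and all $m_j$ are multiples of $m=E_0p$. The translations in $\mathfrak b$ form $\mathfrak t=\ker m$. Since $E_0^Tp=m/\lambda$ for some $\lambda\neq0$, we have $\omega(p,\mathfrak t)=0$.

We can now write $\hat E=E_0+\mu\,mm^T$, where $\mu$ is a non-zero linear combination of the $s_j$. Then $\hat E^{-1}=N-\lambda\mu\,pp^T$. Choose $k$ with $m(k)=1$, and let $\kappa$ and $p^\flat$ be the one-forms dual to $k$ and $p$. The second condition in (14) becomes

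$$(1+\lambda)\,d\kappa=2\lambda\,d\mu\wedge p^\flat.$$

By (11), $d\mu$ is not null at generic points, so the right side is non-zero. Hence $d\kappa\wedge p^\flat=0$. Since $k$ commutes with $p$, its Lorentz part is a null rotation with axis $p$. This is condition (b).

Conversely, let (b) hold with $\alpha\ne0$. A Poincaré transformation brings $k$ to a multiple of $\partial_u+u\partial_{z_1}+z_1\partial_v$. Setting $z_1=\xi+u^2/2$ and $v=V+u\xi+u^3/6$, we have $k\propto\partial_u$, $p\propto\partial_V$ and

$$ds^2=-2du\,dV-2\xi\,du^2+d\xi^2+dz_\perp^2.\tag{15}$$

The algebra $\mathfrak t$ is spanned by $\partial_V$ and some of the $\partial_{z_\perp}$. Both $\hat Ep$ and $\hat E^Tp$ are constant multiples of $du$. Therefore $P$ is constant and $\hat E^{-1}$ is a constant matrix plus a constant multiple of $\xi\,pp^T$.

So $g'$ is $d\xi^2$, plus a constant metric in the other coordinates, plus a multiple of $\xi\,d\tilde V^2$. Because $\det g'$ is constant, $d\tilde V$ is null. The metric again has the form (15) and is flat.

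Now take type B. By (9b), sending $n_a$ to the projection of $\tau_a$ on the span of the $n_b$ defines a symmetric map of that span. Let its eigenvalues be $-u_1,\dots,-u_l$, where $l\ge1$. In an orthonormal eigenbasis put $z_i=(u-u_i)y_i$ for $i\le l$ and $z_i=y_i$ for $i>l$. Also shift $v$ by $\frac12\sum_{i\le l}(u-u_i)y_i^2$. Then

$$ds^2=-2du\,dv+\sum_{i\le l}(u-u_i)^2dy_i^2+\sum_{i>l}dy_i^2+\sum_j(dr_j^2+r_j^2d\theta_j^2),\tag{16}$$

and each $k_a$ is a constant combination of $\partial_v$, $\partial_{y_i}$ and $\partial_{\theta_j}$.

We shall meet metrics of the form

$$-2du\,dv+\gamma_{IJ}(u)dY^IdY^J+A_I(u)\,du\,dY^I+C(u)\,du^2.\tag{17a}$$

The terms $A_I$ and $C$ are removed by $u$-dependent shifts of $Y^I$ and $v$. With a dot for $d/du$, the only curvature components are

$$R_{uIuJ}=\left(-\tfrac12\ddot\gamma+\tfrac14\dot\gamma\gamma^{-1}\dot\gamma\right)_{IJ}.\tag{17b}$$

Taking the trace gives the Raychaudhuri inequality $(D-2)\ddot\Omega\le-R_{uu}\Omega$ for $\Omega=(\det\gamma)^{1/(2D-4)}$.

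Suppose first that $\partial_v\notin\mathfrak b$, so that $G$ is positive definite. If $g'$ is Einstein, (13) shows that no planes occur. Then $g'$ has the form (17a), with $\det\gamma'=\prod_{i\le l}(u-u_i)^2/P^2$.

The coefficients of $\partial_{y_1},\dots,\partial_{y_l}$ are independent linear forms on $\mathfrak b$. Positivity of $G$ and the Cauchy–Binet formula therefore give

$$P\ge\det G\ge\text{const}\cdot\prod_{i\le l}(u-u_i)^2$$

with a positive constant. Thus $\Omega'\to0$ as $u\to\infty$. But $R'_{uu}=0$ makes $\Omega'$ concave, and a positive concave function on a half-line cannot tend to zero. *So $g'$ is never Einstein in this case.*

Suppose next that $p=\partial_v\in\mathfrak b$. Since $Gp=0$ and $P\ne0$, there is $k\in\mathfrak b$ with $w=\omega(p,k)\ne0$. Let $\mathfrak c$ be the $\omega$-orthogonal complement of $p$ and $k$. Then $G$ is positive definite on $\mathfrak c$, and $P=w^2P_{\mathfrak c}$, where $P_{\mathfrak c}=\det\hat E|_{\mathfrak c}$. If $g'$ is Einstein, (13) shows that $\mathfrak c$ has no component along the planes.

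We dualise first along $p$ and $k=\partial_y$. After a linear shift of $v$ we can write

$$E=-2du\,dv+w(dv\otimes dy-dy\otimes dv)+\check E,$$

where $\check E$ contains no $dv$. Put $Y=-\tilde v/w$ and $V=\tilde y/w$. Up to a constant two-form, (5a) gives the null Melvin twist [12]

$$E'=-2du\,dV+\check E\left(dX-\tfrac1wk\,du,\ dX+\tfrac1wk\,du\right),\tag{18}$$

where $X$ denotes the coordinates other than $v$, with $y$ renamed $Y$. This step leaves the transverse block of $E$ unchanged.

We then dualise along $\mathfrak c$. The result is a metric (17a), whose $\gamma$ is that of the twist along $\mathfrak c$ alone, plus

$$\sum_j\left(dr_j^2+r_j^2d\theta_j^2-w^{-2}m_j(k)^2r_j^2\,du^2\right).$$

Hence, in an obvious notation,

$$R'_{uu}=R^{\mathfrak c}_{uu}+\frac2{w^2}\sum_jm_j(k)^2.\tag{19}$$

By (2a), $R^{\mathfrak c}_{uu}=T^{\mathfrak c}_{uu}+d^2\ln P_{\mathfrak c}/du^2$. The first term is non-negative. The second tends to zero at large $u$, since $P_{\mathfrak c}$ is a polynomial. So $R'_{uu}=0$ forces all $m_j(k)=0$ and $R^{\mathfrak c}_{uu}=0$. By the preceding case, $\mathfrak c$ then consists of translations, and (b) holds.

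Conversely, if (b) holds with $\alpha=0$, then $\mathfrak c$ consists of translations and the twist along $\mathfrak c$ is flat. Since $g'$ has the same $\gamma$, it is flat by (17b).

In every flat case we found $P$ constant, so $T'=0$ and $H'=0$. Now restore $q$. By (2a), $\Phi'$ is linear. It satisfies $(\nabla\Phi')^2=q^2$, and it is constant only if $q=0$. The twisted solution is therefore equivalent to (7), and (I) is proved.

We turn to $H\ne0$, starting with $D=3$. Equation (2b) gives $H=he^\Phi\,\mathrm{vol}$ with $h$ constant. Then (2a) becomes

$$\nabla\nabla\Phi=\left(\tfrac12\eta h^2e^{2\Phi}-2K\right)g,$$

and (4) yields $(\eta h^2e^{2\Phi}+K)\,d\Phi=0$. Hence

$$\Phi=\text{const},\qquad\eta h^2e^{2\Phi}=4K.\tag{20}$$

These are the WZW backgrounds $S^3$ and $AdS_3$. In particular, the approximate solution of [4] with $K\neq0$ and a linear dilaton has no exact counterpart.

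Every Killing vector of (20) is a sum $k_L+k_R$ of commuting left and right parts. Each part has constant norm, and $d\kappa_L=-i_{k_L}H$, $d\kappa_R=i_{k_R}H$. Abelian subalgebras of $su(2)$ and $sl(2,\mathbb R)$ have dimension at most one. So $\mathfrak b$ is spanned either by one vector $k_L+k_R$ or by a pair $k_L,k_R$.

Let $f=k_L\cdot k_R$ and $c=k_L^2k_R^2$. Then $df=i_{k_R}i_{k_L}H$. For a pair this also equals $d\,B(k_L,k_R)$, so $B(k_L,k_R)=f+w$ with $w$ constant.

**(II)** *A twist of (20) is maximally symmetric if and only if $\mathfrak b$ is spanned by a purely left or purely right vector, or by a pair with $w=0$. It is then equivalent to (20).*

For one vector and for a pair we have, respectively,

$$P=k_L^2+k_R^2+2f,\qquad P=c+w(2f+w).\tag{21}$$

The function $f$ is non-constant when both parts are non-zero. So $P$ is constant exactly in the listed cases. In those cases $\Phi'$ is constant and $R'=R$, and (2a), (2b) give back (20).

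Otherwise $P$ is proportional to $f+a$ for a constant $a$. The expression for $df$ gives $(\nabla f)^2=4K(c-f^2)$. Also

$$\Box f=2\nabla_\mu k_{L\nu}\nabla^\mu k_R^\nu-2R_{\mu\nu}k_L^\mu k_R^\nu=-8Kf.$$

Substituting in (6),

$$R'=K\,\frac{6a^2-14c-8af}{(f+a)^2}.\tag{22}$$

This is constant only if $a=c=0$, and then $R'=0$. A maximally symmetric $g'$ would thus be flat, and so would have $H'=0$ by (20). The inverse twist would take (7) to an Einstein metric with $K\neq0$, contradicting (I). This proves (II).

Next consider the ansatz of [4] in higher dimensions:

$$ds^2=\epsilon\,dr^2+G_{ab}(r)dy^ady^b,\qquad B_{ab}(r),\qquad\Phi(r),\tag{23}$$

with $\epsilon=\pm1$ and $d=D-1$ coordinates $y^a$.

**(III)** *For $D\ge4$, every maximally symmetric solution of the form (23) has $H=0$. All its twists are therefore governed by (I).*

Let a dot now mean $d/dr$, and put $S=\frac12G^{-1}\dot G$ and $Z=G^{-1}\dot B$. Condition (1) gives

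$$\dot S+S^2=-\epsilon K,\qquad SX\wedge SY=-\epsilon K\,X\wedge Y\quad\text{for all }X,Y.$$

The field equations give

$$-\tfrac12Z^2=\epsilon dK+\dot\Phi S,\qquad\ddot\Phi+\epsilon dK=-\tfrac14\operatorname{tr}Z^2,\qquad Z=\frac{e^\Phi\,CG}{\sqrt{|\det G|}},\tag{24}$$

where $C$ is a constant matrix and $dK$ means $d$ times $K$.

If $K\ne0$, then $S$ preserves every two-plane. As $d\ge3$, it is a constant scalar $\sigma$, with $\sigma^2=-\epsilon K$. Thus $Z^2=-2\chi$, where $\chi=\sigma\dot\Phi-\sigma^2d$. The last two equations in (24) give, respectively,

$$\dot\chi=\tfrac12\sigma d\,(\chi+2\sigma^2),\qquad\dot\chi=\tfrac2\sigma\,\chi\,(\chi+2\sigma^2).$$

These agree for only two values of $\chi$. So $\chi$ is constant, and hence $\chi=-2\sigma^2$. Then $Z^2=4\sigma^2$, and the two eigenspaces of $Z$ span the whole space. They are totally null, because $Z$ is antisymmetric with respect to $G$. In our signatures this forces $d\le2$, a contradiction.

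If $K=0$, then $S$ has rank at most one, and so does $Z^2=-2\dot\Phi S$. A non-zero $Z$ with this property is a null rotation, so $Z^2$ is non-zero and nilpotent. It follows that $\dot\Phi$ is a non-zero constant and that $\dot S=-S^2=0$. Hence $Z^2$ is constant, $G$ is affine in $r$ and $\det G$ is constant. The last equation in (24) then makes $Z^2$ a polynomial times $e^{2\Phi}$, which is impossible. This proves (III).

Finally, let $D=4$, with no ansatz.

**(IV)** *Where $H\ne0$, every maximally symmetric four-dimensional solution is a wave*

$$ds^2=-2du\,dv+dx^2+dy^2,\qquad H=h(u)\,du\wedge dx\wedge dy,\qquad\frac{d^2\Phi}{du^2}=\tfrac12h^2,\tag{25}$$

*with $\Lambda=0$. In particular $K=0$. A twist of (25) is maximally symmetric exactly in the following cases.*

*(a) $\mathfrak b$ is spanned by $\partial_v$ and one vector that contains no rotation of the $(x,y)$ plane.*

*(b) $\mathfrak b$ is spanned by $\partial_v$ and a rotation $\partial_\theta$, and $h\equiv-1/w$, where $w=B(\partial_v,\partial_\theta)$.*

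*(c) $\mathfrak b$ is two-dimensional, contains neither $\partial_v$ nor an element with a rotation part, and satisfies (30) below.*

*The twisted solution is equivalent to the original one, except possibly in case (c) with $P$ non-constant.*

Waves of the form (25) belong to the plane wave backgrounds of [13], a class known to be closed under duality. What we show is that there are no other solutions.

Write $H=\sqrt2\,{*J}$. Then $\nabla\cdot J=0$, and (2b) gives $J=e^\Phi dA$ for an axion $A$. With $X=\eta J^2$, equation (2a) reads

$$\nabla_\mu\nabla_\nu\Phi=(X-3K)g_{\mu\nu}-\eta J_\mu J_\nu.\tag{26}$$

Differentiating (3), and using (4) with $\Theta=X+K\Phi$, we obtain

$$5\,\partial_\mu X=2\,\nabla^\nu\Phi\,\nabla_\mu\nabla_\nu\Phi,\tag{27a}$$

$$g_{\mu\nu}\partial_\lambda\Theta-g_{\lambda\nu}\partial_\mu\Theta=\eta\left[\nabla_\lambda(J_\mu J_\nu)-\nabla_\mu(J_\lambda J_\nu)\right].\tag{27b}$$

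Suppose $X\ne0$ on an open set. The right side of (27b) vanishes when all three indices are orthogonal to $J$. So $e(\Theta)=0$ for every vector $e\perp J$. Combined with (27a), this gives $(2X-K)\,e(\Phi)=0$.

If $e(\Phi)\ne0$ somewhere, then $X=K/2$ nearby. Then $e(\Theta)=0$ gives $K=0$ and $X=0$, a contradiction. So $\Phi$ and $X$ are functions of $A$, and hence of the distance $r$ between its level sets, with $(\nabla r)^2=\epsilon=\pm1$. Equations (26), (27a) and $\nabla\cdot J=0$ become

$$\ddot\Phi=-3\epsilon K,\qquad\dot\Phi\,\Box r=3(X-3K),\qquad5\dot X=-6K\dot\Phi,\qquad\epsilon\dot X=-2X\,\Box r.$$

Together they imply $\epsilon K\dot\Phi^2=5X(X-3K)$. For $K=0$ this gives $X=0$. For $K\ne0$ the two sides are polynomials in $r$ of degrees two and four. Both are impossible, so $J$ is null and $\eta=-1$.

Now (27a) says $3K\,d\Phi=(J\cdot\nabla\Phi)J$. If $K\ne0$, contraction with $J$ gives $J\cdot\nabla\Phi=0$ and then $d\Phi=0$, contradicting (26). So $K=0$.

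Use Cartesian coordinates and put $W=e^{2\Phi}dA$. Equation (27b) says $dA\wedge dW_\nu=0$, and (26) says $d(\partial_\nu\Phi)=W_\nu\,dA$. So the components of $W$ and of $d\Phi$ are functions of $A$. Closure of $e^{-2\Phi}W$ gives

$$e^{-2\Phi}\,W\wedge\frac{dW}{dA}=2\,d\Phi\wedge W.$$

If the right side were non-zero, this equation would make $\Phi$ a function of $A$, and the right side would vanish after all. So both sides are zero. Thus $W$ has a fixed null direction $du$, and $A$ and $\Phi$ depend only on $u$. This is (25), which clearly solves (2).

A symmetry of (25) must preserve $\Phi$, and hence $u$. Suppose that some element of $\mathfrak b$ has a rotation part. By (8), $\mathfrak b$ is spanned either by $\partial_\theta+e\,\partial_v$ with $e$ constant, or by $\partial_v$ and $\partial_\theta$.

In the first case $P=r^2$, and (6) gives $R'=-4/r^2$. In the second case we apply (18), with $\check E$ containing $-\frac12hr^2du\wedge d\theta$, and find

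$$ds'^2=-2du\,dV+dr^2+r^2d\theta^2-\frac1w\left(h+\frac1w\right)r^2du^2,\qquad h'=h+\frac2w.\tag{28}$$

This is maximally symmetric exactly when $h\equiv-1/w$. Then $h'=-h$, which is undone by a reflection. This is case (b).

If there is no rotation part, we use coordinates as in (16), with dots again meaning $d/du$:

$$ds^2=-2du\,dv+a^2dx^2+b^2dy^2,\qquad B=\beta(u)\,dx\wedge dy,\qquad\dot\beta=hab.\tag{29}$$

Here $a$ and $b$ are affine functions of $u$, and $\mathfrak b$ lies in the span of $\partial_v,\partial_x,\partial_y$. The twisted metric has the form (17a), so it is maximally symmetric only if it is flat.

The step (18) changes neither the transverse block nor $d\Phi$, so it gives an equivalent solution. This accounts for case (a). It leaves us with dualities along one or two transverse directions.

By (17b), flatness means $2\ddot\gamma=\dot\gamma\gamma^{-1}\dot\gamma$. Differentiating this shows that $\gamma$ is polynomial in $u$. Its diagonal entries show that if $\gamma_{11}$ is constant, then so is $\gamma_{12}$.

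A duality along a single direction, labelled 1, gives $\gamma'_{11}=1/\gamma_{11}$ and $\gamma'_{12}=B_{12}/\gamma_{11}$. If $\gamma'$ were flat, then $\gamma_{11}$ and its reciprocal would both be polynomials, and so constant. Then $B_{12}$ would be constant, contrary to $h\neq0$.

A duality along both directions gives

$$P=a^2b^2+\beta^2,\qquad\gamma'=\operatorname{diag}(a^2,b^2)/P,\qquad\beta'=-\beta/P,$$

where $\beta$ includes the constant of the twist. By (17b), this is flat if and only if

$$a/\sqrt P\ \text{ and }\ b/\sqrt P\ \text{ are affine functions of }u.\tag{30}$$

If $P$ is constant, then $h'=-h$ and the solution is equivalent to the original one. This completes the proof of (IV).

The exception in (IV) does occur. For $0<u<1$ take

$$a=b=1,\qquad\beta=\frac{\sqrt{1-u^2}}{u},\qquad P=\frac1{u^2}.\tag{31a}$$

The transformation $\hat E\to\hat E^{-1}$ belongs to SO(2)⊗SO(2). It gives

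$$ds'^2=-2du\,dv+u^2(dx^2+dy^2),\qquad\beta'=-u\sqrt{1-u^2},\qquad\Phi'=\Phi+2\ln u.\tag{31b}$$

Both metrics are flat, while

$$h^2=\frac1{u^4(1-u^2)},\qquad h'^2=\frac{(1-2u^2)^2}{u^4(1-u^2)}.\tag{31c}$$

An equivalence would act affinely on $u$, and would require $h'(u)^2=\lambda^2h(\lambda u+c)^2$ on some interval. This is impossible, since the rational function on the left has a zero and the one on the right has none. Adding flat directions gives such a pair in every $D\ge4$.

The conclusion of [4] thus takes the following exact form. For torsion-free solutions and solutions of the form (23) in every dimension, and for all solutions in three dimensions, *no twist produces a new maximally symmetric solution*, and (I) and (II) list the twists that reproduce the old one. For unrestricted solutions the statement fails from four dimensions on, and (IV) describes all its failures in $D=4$. Our results hold at leading order in $\alpha'$. We have not classified solutions in $D\ge5$ with $H\ne0$ outside the form (23), and it would be interesting to know whether any of them has $K\ne0$.

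&nbsp;

**References**

[1] K. A. Meissner and G. Veneziano, Phys. Lett. B267 (1991) 33.

[2] A. Sen, Phys. Lett. B271 (1991) 295; S. F. Hassan and A. Sen, Nucl. Phys. B375 (1992) 103.

[3] T. H. Buscher, Phys. Lett. B194 (1987) 59 and B201 (1988) 466; A. Giveon, M. Porrati and E. Rabinovici, Phys. Rep. 244 (1994) 77.

[4] D. Gangopadhyay and S. Sengupta, *Construction of maximally symmetric solutions for the metric*, hep-th/9710138.

[5] D. Gangopadhyay and S. Sengupta, *Duality invariance of cosmological solutions with torsion*, hep-th/9801174.

[6] S. F. Hassan and A. Sen, Nucl. Phys. B405 (1993) 143; A. Giveon and E. Kiritsis, Nucl. Phys. B411 (1994) 487.

[7] G. T. Horowitz and D. L. Welch, Phys. Rev. Lett. 71 (1993) 328.

[8] E. Ayón-Beato and G. Giribet, *Surveying the three-dimensional fixed points of T-duality*, hep-th/0611202.

[9] L. Hlavatý, I. Petr and collaborators, *Plane-parallel waves as duals of the flat background* I–III, arXiv:1406.0971, 1612.08015 and 1711.08688.

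[10] K. Idiab and S. J. van Tongeren, *On exactly solvable Yang-Baxter models and enhanced symmetries*, arXiv:2403.07365.

[11] R. Borsato and L. Wulff, Phys. Rev. Lett. 117 (2016) 251602.

[12] M. Alishahiha and O. J. Ganor, JHEP 03 (2003) 006; E. G. Gimon, A. Hashimoto, V. E. Hubeny, O. Lunin and M. Rangamani, JHEP 08 (2003) 035.

[13] G. T. Horowitz and A. R. Steif, Phys. Rev. Lett. 64 (1990) 260; C. Klimčík and A. A. Tseytlin, Phys. Lett. B323 (1994) 305.
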